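\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Perf}{\mathcal{P}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\RH}{\mathcal{RH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ins}{\mathbin{\lrcorner}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Riemann--Hilbert correspondence\\ for infinity local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Block and Smith that flat $\Z$-graded connections on a manifold and infinity-local systems on its smooth singular simplicial set form $A_\infty$-quasi-equivalent dg-categories. The holonomy of a simplex is defined to be a product of Poincar\'e homotopies, one for each inner vertex. The Maurer--Cartan equation and all of the $A_\infty$-relations then come from one application of the Leibniz rule, with no path spaces, cubical families of paths or infinite series. Truncation reduces the quasi-equivalence to the classical statements about flat vector bundles.
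\end{abstract}

\section{Introduction}

Parallel transport identifies flat vector bundles on a manifold $M$ with representations of its fundamental groupoid. Block and Smith \cite{BS} extended this to the whole simplicial set $\pi_\infty M$ of smooth simplices. Their main theorem asserts that for compact $M$ there is an $A_\infty$-quasi-equivalence
\[
\RH\colon \Perf\longrightarrow \Loc
\]
from the dg-category of graded bundles with flat $\Z$-graded connection to the dg-category of infinity-local systems on $\pi_\infty M$.

Much of the work lies in producing the functor. Following Chen \cite{Ch} and Igusa \cite{Ig}, Block and Smith construct holonomy forms on the path space, compute their differentials, and integrate them over cubes of paths in a simplex, of the kind introduced by Adams \cite{Ad}. The boundary of each cube must then be matched with the faces of the simplex. Arias Abad and Sch\"atz \cite{AS} organize this through Gugenheim's $A_\infty$ de Rham map \cite{Gu77}. Iterated integrals or holonomy forms over cubes are also the basis of the later treatments by Antweiler \cite{An} and by Holtrop and Pedregal \cite{HP}. Chuang, Holstein and Lazarev \cite{CHL} take another route. They compare $\Perf$ with a derived category of sheaves, using Maurer--Cartan moduli of topological algebras, and the passage from sheaves to infinity-local systems is a further theorem \cite{Ho}.

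Here the functor is given by one formula. The twisted forms on an $n$-simplex $\sigma$ contract onto the fiber at any vertex $j$, by means of an evaluation $\eps_j$, an extension $\iota_j$, and a homotopy $h_j$ whose differential is $\iota_j\eps_j-1$. We define the holonomy of $\sigma$ to be
\[
\Psi(\sigma)=\eps_0\,h_1h_2\cdots h_{n-1}\,\iota_n .
\]
When this product is differentiated, the term $\iota_j\eps_j$ cuts $\sigma$ in two at the vertex $j$, and the term $-1$ deletes that vertex. This is the Maurer--Cartan equation. If morphisms are treated as additional terms of the connection, the same computation gives the $A_\infty$-relations.

The formula is modeled on Getzler's expression \cite[\S3]{Ge} for the integral of an ordinary form over a simplex as a product of Dupont's vertex homotopies \cite{Du}. We twist these homotopies by the perturbation lemma \cite{Bro,Gu72}, which is reproved below in the form needed. Adding morphisms to the connection is the idea behind the generalized cones of \cite{BS}. The contribution of this note is to use the twisted product as the definition of $\RH$.

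To see that $\RH$ is a quasi-equivalence, we truncate. Every object on either side is built from ordinary local systems by shifts and cones, and on these $\RH$ is parallel transport and integration. The reduction to degree zero is due to Antweiler \cite{An}, as a theorem on twisted complexes over curved dg-categories; the case needed here has a short direct proof. It replaces the soft sheaves, Illusie's theorem and the inductive construction of a connection in \cite{BS}. The results we quote are three textbook facts, stated in Section~\ref{sec:equiv}.

\section{Infinity-Local Systems}

Throughout, $M$ is a smooth manifold with finitely many components, for example a compact one. Vector spaces are real, and simplices are smooth maps $\sigma\colon\Delta^n\to M$. We write $\sigma_{(i\dots j)}$ for the face spanned by the vertices $i,\dots,j$, and $\partial_j\sigma$ for the face opposite to $j$.

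\subsection{Cochains and the Maurer--Cartan Equation}

Let $F$ and $G$ assign graded vector spaces to the points of $M$. A \emph{cochain} $\phi\colon F\to G$ of degree $|\phi|$ assigns to each $n$-simplex $\sigma$, for every $n\ge0$, a linear map $\phi(\sigma)\colon F_{\sigma_{(n)}}\to G_{\sigma_{(0)}}$ of degree $|\phi|-n$. Its restriction to $n$-simplices is its component of \emph{weight} $n$. Put
\[
(\phi\cup\psi)(\sigma)=\sum_{j=0}^n(-1)^{j|\psi|}\phi(\sigma_{(0\dots j)})\,\psi(\sigma_{(j\dots n)}),
\qquad
(\hat\delta\phi)(\sigma)=\sum_{j=1}^{n-1}(-1)^{j+|\phi|}\phi(\partial_j\sigma).
\]
The product is associative, and $\hat\delta$ is a derivation of square zero.

Suppose $f\colon F\to F$ has degree $1$ and satisfies
\begin{equation}\label{MC}
\hat\delta f+f\cup f=0 .
\end{equation}
Then $f(x)$ is a differential on $F_x$, paths act by chain maps, and each $2$-simplex gives a homotopy between $f(\partial_1\sigma)$ and $f(\sigma_{(01)})f(\sigma_{(12)})$. In \cite{BS} the terms containing the differentials $f(x)$ are written separately, as $df$.

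\begin{Defn}\label{def:loc}
An \emph{infinity-local system} is a pair $(F,f)$ satisfying \eqref{MC} such that each $F_x$ has finite-dimensional total cohomology and each path acts by a quasi-isomorphism.
\end{Defn}

\begin{Rmk}
The last two conditions are tacit in the theorem of \cite{BS}. They are necessary, since they hold for the holonomy of a connection and are preserved by homotopy equivalence. The second is automatic if constant paths act by the identity, because a path and its reverse are two sides of a $2$-simplex whose third side is constant. Other conventions for the target are covered in Section~\ref{sec:variants}.
\end{Rmk}

\subsection{Morphisms, Shifts and Cones}

The morphisms $(F,f)\to(G,g)$ of the dg-category $\Loc$ are all cochains, with composition $\cup$ and differential
\[
D\phi=\hat\delta\phi+g\cup\phi-(-1)^{|\phi|}\phi\cup f .
\]
Let $s\colon F[1]\to F$ be the tautological cochain of weight $0$ and degree $1$. The shift of $(F,f)$ is $F[1]$ with $f[1]=-s^{-1}\cup f\cup s$. The cone of a closed $\phi$ of degree $0$ is $G\oplus F[1]$ with
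\[
\begin{pmatrix} g&\phi\cup s\\ 0&f[1]\end{pmatrix}.
\]
Its fibers are the cones of the maps $\phi(x)$, and it satisfies Definition~\ref{def:loc} by the five lemma. Thus $\Loc$ is closed under shifts and cones, and its homotopy category $H^0\Loc$ is triangulated.

\section{Poincar\'e Homotopies and Holonomy of $\Z$-graded Connections}

An object $E=(V,\E)$ of $\Perf$ is a graded vector bundle $V$ of finite rank on $M$, together with an operator $\E$ of total degree $1$ on $\Omega(M,V)$ which satisfies the Leibniz rule and $\E^2=0$. By the Serre--Swan theorem these are the cohesive modules of \cite{Bl} over the de Rham algebra. Thus $\E$ is the sum of a degree-preserving connection $\nabla$ and of $p$-forms $\E^p$ with values in $\End^{1-p}V$, for $p\ne1$. The morphisms $E\to E'$ are the elements of $\Omega(M,\Hom(V,V'))$, acting with Koszul signs, and
\[
D\phi=\E'\phi-(-1)^{|\phi|}\phi\,\E .
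\]
On this side \emph{weight} means form degree. Shifts and cones are given by the same formulas as in $\Loc$. The components of weights $0$ and $1$ of the flatness equation say that $\E^0$ is a differential on the fibers and is parallel for $\nabla$.

\subsection{Words and Sign Conventions}

A \emph{word} $w=[\phi_1|\cdots|\phi_r]$ is a tensor product of homogeneous morphisms $\phi_i\colon E_i\to E_{i-1}$ of $\Perf$. We allow $r=0$, with one empty word for each object. Put $e_i=\sum_{l\le i}(|\phi_l|-1)$ and $|w|=e_r$. The bar differential
\[
bw=-\sum_{i=1}^r(-1)^{e_{i-1}}[\cdots|D\phi_i|\cdots]-\sum_{i=1}^{r-1}(-1)^{e_i}[\cdots|\phi_i\phi_{i+1}|\cdots]
\]
has square zero and is a coderivation for the splitting of words, $w=w'w''$. An \emph{$A_\infty$-functor} $\Phi\colon\Perf\to\Loc$ consists of a map on objects and, linearly in each nonempty word $w$, a morphism $\Phi(w)\colon\Phi E_r\to\Phi E_0$ of degree $|w|+1$, such that
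\begin{equation}\label{Ainf}
D\Phi(w)+\Phi(bw)+\sum_{\substack{w=w'w''\\ w',w''\text{ nonempty}}}(-1)^{|w'|}\,\Phi(w')\cup\Phi(w'')=0 .
\end{equation}
It is \emph{strictly unital} if $\Phi[1]=1$ and $\Phi$ vanishes on longer words containing an identity.

To handle all words at once we use the usual convolution product. Let $X=(X_E)$ and $Y=(Y_E)$ be families of graded vector spaces indexed by the objects of $\Perf$. An \emph{operator} $a\colon X\to Y$ of degree $|a|$ assigns, linearly in each word $w$, a linear map $a(w)\colon X_{E_r}\to Y_{E_0}$ of degree $|a|+|w|$. Put
\[
(aa')(w)=\sum_{w=w'w''}(-1)^{|a'||w'|}a(w')\,a'(w''),\qquad (\beta a)(w)=-(-1)^{|a|}a(bw).
\]
The product is associative, and $\beta$ is a derivation of square zero. A family of linear maps $X_E\to Y_E$ is regarded as an operator vanishing on nonempty words. We call such operators \emph{plain}; they are killed by $\beta$.

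\subsection{Forms on a Simplex}

For an $n$-simplex $\sigma$, let $\Omega_\sigma$ be the family $E\mapsto\Omega(\Delta^n,\sigma^*V)$. For a point $x$ this is the family of fibers $V_x$. Let $\DD=\DD_\sigma$ be the operator of degree $1$ on $\Omega_\sigma$ which is $\sigma^*\E$ on the empty word, $\sigma^*\phi$ on $[\phi]$, and zero on longer words. Then
\begin{equation}\label{flat}
\beta\DD+\DD^2=0 .
\end{equation}
Indeed, on words of length $0$, $1$ and $2$ this is respectively flatness, the definition of $D\phi$, and the identity $\sigma^*(\phi_1\phi_2)=\sigma^*\phi_1\,\sigma^*\phi_2$. On longer words both terms vanish. Hence, on operators between the families $\Omega_\sigma$,
\[
\dd a=\beta a+\DD a-(-1)^{|a|}a\,\DD
\]
is a derivation of square zero.

A monotone map $u\colon[m]\to[n]$ extends to an affine map of simplices. The pullback $u^*\colon\Omega_\sigma\to\Omega_{\sigma u}$ is plain and commutes with $\DD$. In particular, restriction to the $j$th vertex is a plain operator $\eps_j\colon\Omega_\sigma\to\Omega_{\sigma_{(j)}}$ with $\dd\eps_j=0$.

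\subsection{Contraction to a Vertex}

Fix $\sigma$ and a vertex $v=v_j$ of $\Delta^n$, and write $\eps=\eps_j$. Let $\rho_t(y)=v+t(y-v)$, and let $\xi(y)=y-v$ be the radial vector field. For each $E$, trivialize $\sigma^*V$ by $\nabla$-parallel transport along the rays from $v$. Then
\[
\Omega(\Delta^n,\sigma^*V)=\Omega(\Delta^n)\otimes V_{\sigma_{(j)}},\qquad \sigma^*\E=d+A,\qquad \xi\ins A^1=0,
\]
where $A=\sum_pA^p$ and $A^p$ is a matrix of $p$-forms. We regard as plain operators the exterior derivative $d$, the inclusion $c\colon\Omega_{\sigma_{(j)}}\to\Omega_\sigma$ of the constants, and the homotopy of the Poincar\'e lemma,
\[
k\omega=-\int_0^1\rho_t^*(\xi\ins\omega)\,\frac{dt}{t}.
\]
The kernel $N$ of $\xi\ins$ contains the images of $k$ and $c$, and is killed by $k$. So we have
\begin{equation}\label{poincare}
dk+kd=c\eps-1,\qquad \eps c=1,\qquad \eps k=0,\qquad k^2=0,\qquad kc=0 .
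\end{equation}

Put $\alpha=\DD-d$ and define operators of degrees $-1$ and $0$ by
\begin{equation}\label{hi}
h_j=\sum_{m\ge0}(k\alpha)^mk,\qquad \iota_j=\sum_{m\ge0}(k\alpha)^mc .
\end{equation}
These sums are finite on every word. Indeed, $A^0$ and $A^1$ preserve $N$, so that
\begin{equation}\label{gauge}
kA^pk=0\quad\text{and}\quad kA^pc=0\qquad(p=0,1).
\end{equation}
The operators $kA^p$ with $p\ge2$ raise form degree, so $kA$ is nilpotent. On a word of length $r$, each term of $(k\alpha)^m$ has $r$ factors $k\,\sigma^*\phi_i$ and $m-r$ factors $kA$, and therefore vanishes for large $m$.

\begin{Lem}\label{lem:contract}
The operators $\eps_j,h_j,\iota_j$ have the following properties.
\begin{enumerate}
\item[(i)] $\dd h_j=\iota_j\eps_j-1$ and $\dd\iota_j=0$.
\item[(ii)] $\eps_j\iota_j=1$, and $\eps_jh_j$, $h_jh_j$, $h_j\iota_j$ are zero.
\item[(iii)] For monotone $u$ we have $\eps_ju^*=\eps_{u(j)}$, $h_ju^*=u^*h_{u(j)}$ and $\iota_j=u^*\iota_{u(j)}$. Here the operators with index $j$ belong to $\sigma u$, and those with index $u(j)$ to $\sigma$.
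\end{enumerate}
\end{Lem}

\begin{proof}
(i) Drop the index $j$. The operators $P=1-k\alpha$ and $Q=1-\alpha k$ are invertible, and $Ph=k=hQ$ and $P\iota=c$. Also $\eps Q=\eps$, because $\eps\DD k=\DD\eps k=0$ and $\eps d=0$. Applying $\beta$ to $Ph=k$ gives $P\,\beta h=-k(\beta\DD)h$. Hence, using \eqref{flat} in the first line,
\begin{align*}
P(\beta h)Q&=k\,\DD^2k,\\
P(\DD h+h\DD)Q&=\DD k+k\DD-k(\alpha\DD+\DD\alpha)k,\\
PQ&=1-\alpha k-k\alpha+k\alpha^2k .
\end{align*}
Add these and use $\DD-\alpha=d$:
\[
P(\dd h+1)Q=1+dk+kd+kd^2k=c\eps=P\,\iota\eps\,Q .
\]
Thus $\dd h=\iota\eps-1$. Applying $\dd$ again gives $(\dd\iota)\eps=0$, and so $\dd\iota=(\dd\iota)\eps c=0$.

(ii) This follows from \eqref{poincare}, since each term of \eqref{hi} other than $c$ begins with $k$, and each term of $h$ ends with $k$.

(iii) The affine map $u$ intertwines the contractions $\rho_t$ centered at the vertices $j$ and $u(j)$. It therefore respects the radial trivializations, and with them $d$, $c$, $k$ and $\alpha$.
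\end{proof}

\subsection{The Holonomy of a Simplex}

\begin{Defn}
The \emph{holonomy} of an $n$-simplex $\sigma$, for $n\ge1$, is the operator of degree $1-n$
\[
\Psi(\sigma)=\eps_0\,h_1\cdots h_{n-1}\,\iota_n\colon\ \Omega_{\sigma_{(n)}}\longrightarrow\Omega_{\sigma_{(0)}} .
\]
For a point $x$ we put $\Psi(x)=\DD_x$.
\end{Defn}

By Lemma~\ref{lem:contract}(iii), the holonomy of faces and degeneracies can be computed on $\sigma$ itself. For monotone $u\colon[m]\to[n]$ with $m\ge1$,
\begin{equation}\label{faces}
\Psi(\sigma u)=\eps_{u(0)}\,h_{u(1)}\cdots h_{u(m-1)}\,\iota_{u(m)} .
\end{equation}

\begin{Prop}\label{prop:key}
For every $n$-simplex $\sigma$,
\begin{equation}\label{key}
\beta\Psi(\sigma)+\sum_{j=0}^n(-1)^j\,\Psi(\sigma_{(0\dots j)})\,\Psi(\sigma_{(j\dots n)})-\sum_{j=1}^{n-1}(-1)^j\,\Psi(\partial_j\sigma)=0 .
\end{equation}
\end{Prop}

\begin{proof}
For $n=0$ this is \eqref{flat}. For $n\ge1$, the Leibniz rule, Lemma~\ref{lem:contract}(i) and \eqref{faces} give
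\begin{align*}
\dd\Psi(\sigma)&=\sum_{j=1}^{n-1}(-1)^{j-1}\,\eps_0h_1\cdots h_{j-1}\,(\iota_j\eps_j-1)\,h_{j+1}\cdots h_{n-1}\iota_n\\
&=\sum_{j=1}^{n-1}(-1)^{j-1}\bigl(\Psi(\sigma_{(0\dots j)})\,\Psi(\sigma_{(j\dots n)})-\Psi(\partial_j\sigma)\bigr).
\end{align*}
By definition, $\dd\Psi(\sigma)$ is $\beta\Psi(\sigma)$ plus the terms $j=0$ and $j=n$ of the first sum in \eqref{key}.
\end{proof}

\section{The Quasi-equivalence}\label{sec:equiv}

\begin{Thm}[Block--Smith]\label{main}
There is a strictly unital $A_\infty$-functor $\RH\colon\Perf\to\Loc$ which is a quasi-equivalence. The system $\RH(V,\E)$ has fibers $(V_x,\E^0_x)$, and paths act on it by parallel transport.
\end{Thm}

Quasi-equivalence means that $\phi\mapsto\RH[\phi]$ is a quasi-isomorphism on each complex of morphisms, and that $H^0\RH$ is essentially surjective. We use the following standard facts.
\begin{enumerate}
\item[(A)] \emph{The classical correspondence.} Suppose finite-dimensional vector spaces are assigned to the points of $M$, and isomorphisms to smooth paths, multiplicatively over smooth $2$-simplices. This is a representation of the fundamental groupoid, and it is isomorphic to the parallel transport of a flat vector bundle.
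\item[(B)] \emph{The de Rham theorem.} For a flat vector bundle $W$, integration in flat frames is a quasi-isomorphism from $\Omega(M,W)$ to the smooth singular cochains with local coefficients $W$ \cite[Ch.~III]{Bre}.
\item[(C)] A cohomologically unital $A_\infty$-functor between dg-categories closed under shifts and cones induces an exact functor of their triangulated homotopy categories \cite[Prop.~3.14]{Se}.
\end{enumerate}

\subsection{Construction of $\RH$}

For a word $w$ and an $n$-simplex $\sigma$, set
\[
\RH(w)(\sigma)=(-1)^{n|w|}\,\Psi(\sigma)(w).
\]
Then $\RH(w)$ is a cochain of degree $|w|+1$. Let $\RH(E)$ consist of the fibers $V_x$ and the cochain $f_E$ obtained in this way from the empty word at $E$.

\begin{Prop}\label{prop:functor}
This defines a strictly unital $A_\infty$-functor, with fibers and action of paths as in Theorem~\ref{main}.
\end{Prop}

\begin{proof}
Evaluate \eqref{key} on $w$ and multiply by $(-1)^{n|w|}$. The first term becomes $\RH(bw)(\sigma)$, and the last sum, with its sign, becomes $\hat\delta\RH(w)(\sigma)$. In the middle sum, the product $\RH(w')(\sigma_{(0\dots j)})\,\RH(w'')(\sigma_{(j\dots n)})$ occurs with sign exponent
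\[
n|w|+j+(1-n+j)|w'|+j|w'|+(n-j)|w''|\ \equiv\ |w'|+j(|w''|+1)\pmod 2 .
\]
Therefore
\[
\hat\delta\RH(w)+\RH(bw)+\sum_{w=w'w''}(-1)^{|w'|}\,\RH(w')\cup\RH(w'')=0 .
\]
For empty $w$ this is \eqref{MC}. For nonempty $w$, the two terms in which $w'$ or $w''$ is empty combine with $\hat\delta\RH(w)$ to give $D\RH(w)$, and we obtain \eqref{Ainf}.

By definition $f_E(x)=\E^0_x$. On a $1$-simplex $\gamma$ there are no $2$-forms, so \eqref{gauge} gives $\iota_1=c$ on the empty word. Thus $f_E(\gamma)=\eps_0c$ is parallel transport from $\gamma(1)$ to $\gamma(0)$, and $\RH(E)$ satisfies Definition~\ref{def:loc}.

Finally, when \eqref{hi} is evaluated on a word, each letter stands between $k$ and $k$, or between $k$ and $c$. Since $k^2=0$ and $kc=0$, the operators $h_j$ and $\iota_j$ vanish on words containing an identity. On such words only the weight zero part $\DD_x$ contributes to $\RH$, which gives strict unitality.
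\end{proof}

Call an object of $\Perf$ or $\Loc$ \emph{classical} if its fibers are concentrated in degree $0$. For degree reasons only the weight one part of its structure can be nonzero. So the classical objects are the flat vector bundles in $\Perf$, and the representations described in (A) in $\Loc$.

\begin{Prop}\label{prop:classical}
Every classical object of $\Loc$ is isomorphic to the image of a classical object of $\Perf$. For classical $E,E'$, the map $\Perf(E,E')\to\Loc(\RH E,\RH E')$ is a quasi-isomorphism.
\end{Prop}

\begin{proof}
The first assertion is (A). For the second, use flat frames over each simplex. Then $\Loc(\RH E,\RH E')$ is the singular cochain complex with coefficients in $\Hom(V,V')$, with differential $D\psi(\sigma)=(-1)^{|\psi|}\sum_j(-1)^j\psi(\partial_j\sigma)$. By (B), it suffices to identify $\RH[\phi]$ with integration, up to a sign depending only on the degree of $\phi$.

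In these frames $A=0$ at every vertex. Write $k_j$ for the homotopy $k$ at the vertex $j$. Each $k_j$ kills $0$-forms, so the only surviving term of $\Psi(\sigma)[\phi]$ is the one in which $\iota_n$ receives the letter $\phi$:
\[
\Psi(\sigma)[\phi]=\eps_0k_1\cdots k_n\,\sigma^*\phi .
\]
This also holds for $n=0$, and it vanishes unless $\phi$ is an $n$-form.

Let $\omega$ be an $n$-form on $\Delta^n$, with $n\ge1$. Then $dk_n\omega=-\omega$. Restriction to a facet containing the vertex $n$ commutes with $k_n$ and kills $\omega$, so it kills $k_n\omega$. By Stokes' theorem, the integral of $k_n\omega$ over the remaining facet is $(-1)^{n-1}\int_{\Delta^n}\omega$. Restriction to that facet commutes with $k_1,\dots,k_{n-1}$, so by induction
\begin{equation}\label{integral}
\eps_0k_1\cdots k_n\,\omega=(-1)^{n(n-1)/2}\int_{\Delta^n}\omega ,
\end{equation}
as required.
\end{proof}

\subsection{Truncation}

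In this subsection $\mathcal D$ denotes either $\Perf$ or $\Loc$, and $d_X$ denotes the differential on the fibers of an object $X$. The dimensions of the cohomology groups of the fibers are constant on each component of $M$, so these groups vanish outside a finite set of degrees. In $\Perf$ the map $d_X$ is parallel, so its kernel and image are subbundles.

\begin{Lem}\label{lem:acyclic}
An object with acyclic fibers is zero in $H^0\mathcal D$. Hence a closed morphism of degree $0$ which is a quasi-isomorphism on fibers is invertible in $H^0\mathcal D$.
\end{Lem}

\begin{proof}
Choose contracting homotopies of the fibers. In $\Perf$, choose them smoothly by taking a complement to the subbundle $\ker d_X$. They form an endomorphism $t$ of weight $0$ and degree $-1$, and $Dt=1-z$, where $z$ has only components of positive weight. The series $\sum z^m$ is finite in each weight, so the closed morphism $Dt$ has a closed inverse. Then $D\bigl(t\,(Dt)^{-1}\bigr)=1$. For the second assertion, apply the first to the cone.
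\end{proof}

\begin{Lem}\label{lem:generate}
Every object of $H^0\mathcal D$ is obtained, up to isomorphism, from classical objects by finitely many shifts and cones.
\end{Lem}

\begin{proof}
We induct on the number of degrees in which the fibers of $X$ have cohomology. If there are none, use Lemma~\ref{lem:acyclic}. Otherwise let $q$ be the least such degree, and define fiberwise
\[
T=X^{<q}\oplus(\ker d_X)^q,\qquad T'=X^{<q}\oplus(\operatorname{im}d_X)^q .
\]
The structure of $X$ preserves both. This is clear in weight $0$. The weight one part, which is the connection or the action of paths, preserves degrees and commutes with $d_X$. The parts of higher weight lower the degree.

Thus $T$ and $T/T'$ are objects of $\mathcal D$, and the maps $T\to X$ and $T\to T/T'$ are closed morphisms of weight $0$. The second is a quasi-isomorphism on fibers, so $T\cong T/T'$ in $H^0\mathcal D$. The object $T/T'$ is concentrated in degree $q$, and is therefore a shift of a classical object. The cone $C$ of $T\to X$ has the same fiber cohomology as $X$ with the degree $q$ removed. Apply the induction hypothesis to $C$, and use the exact triangle $C[-1]\to T\to X\to C$.
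\end{proof}

\subsection{$\RH$ is Quasi-fully Faithful and Essentially Surjective}

\begin{proof}[Proof of Theorem~\ref{main}]
The functor was constructed in Proposition~\ref{prop:functor}, and $H^0\RH$ is exact by (C).

Call a pair $(E,E')$ \emph{good} if $\RH$ is a quasi-isomorphism on $\Perf(E,E')$. Equivalently, $H^0\RH$ is bijective on morphisms $E\to E'[i]$ for every $i\in\Z$. By exactness and the five lemma, goodness is preserved by isomorphisms, shifts and cones in either variable. Pairs of classical objects are good by Proposition~\ref{prop:classical}. Lemma~\ref{lem:generate} for $\Perf$, applied in each variable in turn, shows that all pairs are good.

Since $H^0\RH$ is exact and full, its essential image is closed under shifts and cones. It contains the classical objects by Proposition~\ref{prop:classical}. By Lemma~\ref{lem:generate} for $\Loc$, it contains every object.
\end{proof}

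\section{Examples and Extensions}

\subsection{A Closed Form}

Let $\omega$ be a closed $m$-form with $m\ge2$. Let $V$ be trivial, with basis vectors in degrees $m-1$ and $0$, and let $\nu$ send the first to the second and the second to zero. Then $E=(V,d+\omega\nu)$ is flat. Since $\nu^2=0$, the computation in Proposition~\ref{prop:classical} applies. It shows that paths act by the identity, that $f_E(\sigma)=\pm(\int_\sigma\omega)\,\nu$ on $m$-simplices, and that $f_E$ vanishes otherwise. Equation \eqref{MC} then says that the integrals of $\omega$ form a cocycle.

\subsection{Other Conventions for the Target}\label{sec:variants}

By \eqref{faces} and Lemma~\ref{lem:contract}(ii), $\Psi$ is the identity on constant paths and zero on degenerate simplices of higher dimension. So $\RH(E)$ is \emph{unital}, as is required when infinity-local systems are defined as simplicial maps to the dg-nerve of the category of complexes. Its fibers are also finite-dimensional and lie in a fixed bounded range of degrees.

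Theorem~\ref{main} clearly remains true for any full subcategory of $\Loc$ containing the image of $\RH$. Hence any of these conditions may be imposed on the target. For systems whose fibers lie in a bounded range, a cochain of given degree has only finitely many nonzero weights, so our complexes of morphisms are the direct sums written in \cite{BS}.

One may also follow \cite{AS} and take unital systems together with the morphisms that vanish on degenerate simplices. The cochains $\RH(w)$, for nonempty $w$, have this property by the description of $\Psi$ just given. Shifts, cones and the constructions of Lemmas~\ref{lem:acyclic} and \ref{lem:generate} stay inside this category, and (B) holds for normalized cochains. The proof is therefore unchanged.

\subsection{The Iterated Integral Functor}

We do not claim that $\RH$ agrees term by term with the functor defined by iterated integrals in \cite{BS,AS}. However, the proof of Theorem~\ref{main} shows that \emph{every} cohomologically unital $A_\infty$-functor satisfying Proposition~\ref{prop:classical} is a quasi-equivalence, and that functor is one of them. Its first component preserves identities, because an iterated integral containing a $0$-form vanishes. It sends a flat bundle to its parallel transport. In flat frames the connection forms vanish, so its first component between flat bundles is that of Gugenheim's map, namely integration up to a sign depending on the degree \cite[\S3]{AS}. Thus Section~\ref{sec:equiv} also proves that the original functor is a quasi-equivalence.

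\end{document}
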